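\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Scattering for the Kohn--Sham equation]{A short proof of scattering for the\\ time-dependent Kohn--Sham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kohn--Sham equation governs the motion of a fermion gas in density functional theory. Pusateri and Sigal showed that, for weak short-range self-interactions in dimensions $d\le3$, its localized solutions are global and scatter in trace norm. We derive their theorem from one application of the contraction principle. By the lens formula, a square root of the density operator solves an ordinary differential equation in a fixed Hilbert space, with coefficients that are integrable in time. The nonlinear estimates use only the inequalities of H\"older, Young and Sobolev.
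\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kohn--Sham equation}
In density functional theory, a gas of fermions is described by an operator $\g\ge0$ on $L^2(\R^d)$. It moves in a potential determined by its own density $\rho_\g(x)=\g(x,x)$:
\begin{equation}\label{KS}
i\p_t\g=[-\Delta+g(\rho_\g),\g],\qquad g(\rho)=\lam_1\,v*\rho+\lam_2\,\rho^\beta .
\end{equation}
The two parts of $g$ are the Hartree term and the exchange-correlation term. For $\g$ of rank one, \eqref{KS} is a nonlinear Schr\"odinger equation.

The Cauchy theory for equations of this type goes back to \cite{BDF,CG}. Scattering near translation invariant states of the Hartree equation was studied by Lewin and Sabin \cite{LS}. Pusateri and Sigal \cite{PS} proved scattering for \eqref{KS} with trace-class data and weak short-range interactions. Their proof rests on commutator vector fields, a non-commutative Gagliardo--Nirenberg--Klainerman inequality and weighted energy identities. These are combined with a local existence theory and a continuity argument.

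Nguyen and You \cite{NY} then proved modified scattering for the Coulomb--Hartree equation in $\R^3$. The work closest to ours is that of Kawamoto, Lee, Yang and You \cite{KLYY}; see also \cite{KLYY2}. For $d=2,3$ they settle the critical case, as well as the short-range exponents left open in \cite{PS}. They combine a vector-valued Schr\"odinger equation for a square root of $\g$ with the pseudo-conformal transformation on $t\ge1$, a fractional chain rule and a bootstrap. Our purpose is to show how little is needed in the range of \cite{PS}.

\subsection{Results}
As in \cite{PS}, let $d\le3$, let $\lam_1,\lam_2$ and $v$ be real, and assume
\begin{equation}\label{hyp}
v\in L^r_w(\R^d),\quad 1<r<d,\qquad \beta>1/\min(d,2).
\end{equation}
Here $L^r_w$ is weak $L^r$, with $\|v\|_{r,w}^r:=\sup_{s>0}s^r|\{|v|>s\}|$. For $d=1$ the Hartree term is absent. Put
\[
\lam:=|\lam_1|+|\lam_2|,\qquad \nu:=\min(d/r,d\beta)>1\quad(\nu:=\beta\text{ if }d=1).
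\]
We write $I^1$ and $I^2$ for the trace and Hilbert--Schmidt classes. Let $b\in\{1,2\}$ be the least integer larger than $d/2$, and let $X\subset I^1$ be the space with norm
\[
\|\g\|_X:=\|\jb{x}^b\g\jb{x}^b\|_{I^1}+\|\jb{\nabla}^b\g\jb{\nabla}^b\|_{I^1}.
\]
This norm increases with $b$, so data satisfying the hypothesis of \cite{PS} for any integer $b>d/2$ belong to $X$. By a solution we mean a non-negative, $I^1$-continuous mild solution whose density is bounded on compact time intervals; see Section \ref{sec:prop}.

\begin{thm}\label{thm:main}
Assume \eqref{hyp} and let $B>0$. There is $\lam_0>0$, depending only on $B,d,\beta,r$ and $\|v\|_{r,w}$, such that the following holds whenever $\lam\le\lam_0$, $\g_0\ge0$ and $\|\g_0\|_X\le B$.
\begin{itemize}
\item[(i)] \emph{Global well-posedness.} Equation \eqref{KS} has a unique solution on $\R$ with $\g(0)=\g_0$. It belongs to $C(\R;X)$, and $\Gamma(t):=e^{-it\Delta}\g(t)e^{it\Delta}$ depends continuously in $X$ on $\g_0\in X$, uniformly in $t$.
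\item[(ii)] \emph{Scattering.} There are $\g_\pm\in X$ such that, for $\pm t\ge0$,
\[
\|\g(t)-e^{it\Delta}\g_\pm e^{-it\Delta}\|_{I^1}\le\|\Gamma(t)-\g_\pm\|_X\ls\jb{t}^{1-\nu}.
\]
\end{itemize}
Moreover, $\|\rho_{\g(t)}\|_p\ls\jb{t}^{-d(1-1/p)}$ for $1\le p\le\infty$.
\end{thm}

This is \cite[Theorem 1.1]{PS}, with convergence in a stronger norm and with a rate; see Remark \ref{rem:small} concerning $\lam_0$. The sign convention for \eqref{KS} in \cite{PS} differs by $t\mapsto-t$, which is immaterial since we treat both time directions.

The proof has three ingredients.
\begin{itemize}
\item[(a)] We write $\g=\ka\ka^*$ and let the Hamiltonian act on $\ka$ from the left only. Half-densities $\ka$ were introduced in \cite{PS}. The one-sided equation is mentioned in \cite[Remark 3.4]{PS}, where it is credited to I.~Chenn, and it is the starting point of \cite{KLYY}.
\item[(b)] We factor $e^{it\Delta}$ into a phase, a dilation and the harmonic oscillator flow. The oscillator preserves the space of data, the nonlinearity commutes with the phase, and the dilation produces the integrable factor $\jb{t}^{-\nu}$. This is the classical lens formula \cite{Nie,Car}. Its use for scalar scattering is explained by Tao \cite{Tao}; see also \cite{CW,BGTV}.
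\item[(c)] We contract in a metric of the form ``strong norm plus a small power of the $L^2$ norm''. This compensates for the limited smoothness of $\rho^\beta$, and yields existence, scattering and continuous dependence together. It is a variant of Kato's contraction in a weaker norm \cite{Kato}; compare \cite{CFH} on continuous dependence for non-smooth nonlinearities.
\end{itemize}
Put together in this way, they make a local theory, a bootstrap and energy identities unnecessary. Short and long times are handled by the same formula. No vector fields, fractional chain rule, or Strichartz or Hardy--Littlewood--Sobolev estimates appear, and no result of \cite{PS} or \cite{KLYY} is used.

\begin{remark}[The smallness condition]\label{rem:small}
In the wording of \cite[Theorem 1.1]{PS}, $\lam_0$ depends only on the first summand of $\|\g_0\|_X$. What is proved there, in \cite[Theorem 3.6]{PS}, lets it depend on both, as above. This is unavoidable.

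Indeed, take $d=3$, $\beta=1$, $\lam_1=0$ and any $\lam_2<0$. Let $\psi$ be smooth and supported in the unit ball, with $\|\psi\|_2=1$, and let $\g_0$ be the projection onto $\psi_n=n^{3/2}\psi(n\,\cdot)$, $n\ge1$. The first summand is at most $4$, while the energy $n^2\|\nabla\psi\|_2^2+\frac12\lam_2n^3\|\psi\|_4^4$ is negative for large $n$. By Glassey's theorem \cite{Gla}, an $H^2$ solution of $i\p_tu=-\Delta u+\lam_2|u|^2u$ with finite variance and negative energy has a finite lifespan, and $\|u(t)\|_\infty$ is then unbounded on it \cite[\S\S4.10, 6.5]{Caz}. The projection onto $u(t)$ solves \eqref{KS}. The uniqueness proved below requires no smallness, so \eqref{KS} has no global solution with this datum.
\end{remark}

Section \ref{sec:prop} collects elementary facts. In Section \ref{sec:strat} we pass to half-densities, state the two main steps and deduce Theorem \ref{thm:main}. These steps are proved in Sections \ref{sec:nonlin} and \ref{sec:gwp}.

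\section{Properties of the equation}\label{sec:prop}

\noindent\textbf{Scaling.}
Cutting $v$ at height $1$ and using the layer-cake formula, we have
\begin{equation}\label{split}
v=v'+v'',\qquad \|v'\|_1\le\tfrac{r}{r-1}\|v\|_{r,w}^r,\qquad\|v''\|_\infty\le1 .
\end{equation}
For $\ell>0$, the function $v_\ell:=\ell^{d/r}v(\ell\,\cdot)$ has $\|v_\ell\|_{r,w}=\|v\|_{r,w}$. A change of variables gives
\begin{equation}\label{scal}
g\big(\ell^{-d}\rho(\cdot/\ell)\big)(\ell x)=\lam_1\ell^{-d/r}(v_\ell*\rho)(x)+\lam_2\ell^{-d\beta}\rho(x)^\beta .
\end{equation}

\medskip\noindent\textbf{Solutions.}
Let $J\ni0$ be an interval, and let $\g\in C(J;I^1)$ be non-negative with $\|\rho_{\g(t)}\|_\infty$ locally bounded. Then $\rho_{\g(t)}$ is continuous in $L^1$. By \eqref{split}, $g(\rho_{\g(t)})$ is therefore locally bounded in $L^\infty$ and continuous in measure. Hence the self-adjoint operators
\[
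A_\g(t):=e^{-it\Delta}g(\rho_{\g(t)})e^{it\Delta}
\]
are locally bounded and strongly continuous. We call $\g$ a \emph{solution} if $\Gamma=e^{-it\Delta}\g e^{it\Delta}$ satisfies
\begin{equation}\label{mild}
i\p_t\Gamma=[A_\g(t),\Gamma]\quad\text{in }I^1 .
\end{equation}
The right side is continuous in $I^1$, so this is equivalent to Duhamel's formula for \eqref{KS}.

\medskip\noindent\textbf{The lens formula.}
Let $H:=-\Delta+|x|^2$, $\ell=\ell(t):=\sqrt{1+4t^2}$ and $\tau(t):=\frac12\arctan2t$. Then
\begin{equation}\label{lens}
e^{it\Delta}=L_tR_t,\qquad (L_tw)(x):=\ell^{-d/2}e^{it|x|^2/\ell^2}w(x/\ell),\qquad R_t:=e^{-i\tau(t)H}.
\end{equation}
To check this, note that $a:=t/\ell^2$ satisfies $\dot\ell/\ell=4a$ and $\dot a+4a^2=\ell^{-4}$. Differentiation then gives $(i\p_t+\Delta)L_t=L_t(i\p_t-\ell^{-2}H)$ on Schwartz-valued functions of $t$. Since $\dot\tau=\ell^{-2}$ and $L_0R_0=1$, formula \eqref{lens} follows.

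\section{Strategy and main propositions}\label{sec:strat}

\subsection{Passing to half-densities}
We view $\ka\in I^2$ as the function $x\mapsto\ka(x,\cdot)$ with values in $\cH:=L^2(\R^d)$. From now on $|\cdot|$ also denotes the norm of $\cH$, and $L^p$, $H^s$ denote spaces of $\cH$-valued functions. Thus $I^2=L^2$, left multiplication by an operator acts on the variable $x$, and
\[
\rho_{\ka\ka^*}(x)=|\ka(x)|^2 .
\]
Let $\Sigma$ be the Hilbert space with norm $\|\ka\|_\Sigma^2:=\|\jb{x}^b\ka\|_2^2+\|\jb{\nabla}^b\ka\|_2^2$. Then
\begin{equation}\label{XS}
\|\ka\eta^*\|_X\le\|\ka\|_\Sigma\|\eta\|_\Sigma,\qquad \|\sqrt\g\,\|_\Sigma^2=\|\g\|_X\quad(\g\ge0).
\end{equation}
The norm of $\Sigma$ is equivalent to $\|H^{b/2}\ka\|_2$. This follows from $H\ge1$ and the identities
\begin{align*}
\|H^{1/2}\ka\|_2^2&=\|\nabla\ka\|_2^2+\|x\ka\|_2^2,\\
\|H\ka\|_2^2+2d\|\ka\|_2^2&=\|\Delta\ka\|_2^2+\||x|^2\ka\|_2^2+2\||x|\nabla\ka\|_2^2 .
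\end{align*}
Consequently
\begin{equation}\label{Rbd}
R_t^{\pm1}\text{ are unitary on }L^2\text{ and bounded on }\Sigma,\text{ uniformly in }t.
\end{equation}
The same identities, with $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$, show that $e^{it\Delta}$ is a strongly continuous group on $\Sigma$.

Set $N(\ka):=g(|\ka|^2)\ka$. We shall solve $i\p_t\ka=-\Delta\ka+N(\ka)$, written for $f:=e^{-it\Delta}\ka$ as
\begin{equation}\label{ODE}
i\p_tf=N_t(f),\qquad N_t(f):=e^{-it\Delta}N(e^{it\Delta}f).
\end{equation}

\begin{prop}\label{prop:equiv}
A family $\g$ is a solution of \eqref{KS} on $J$ with $\g(0)=\g_0$ if and only if $\g=\ka\ka^*$, where $\ka=e^{it\Delta}f$ is locally bounded in $L^\infty$ and $f\in C^1(J;L^2)$ solves \eqref{ODE} with $f(0)=\sqrt{\g_0}$.
\end{prop}

\begin{proof}
If $\g=\ka\ka^*$, then \eqref{ODE} reads $i\p_tf=A_\g f$. As $A_\g$ is self-adjoint, $ff^*$ then solves \eqref{mild}.

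Conversely, given a solution $\g$, solve the linear equation $i\p_tf=A_\g(t)f$, $f(0)=\sqrt{\g_0}$, in $I^2$ by iteration. Both $ff^*$ and $\Gamma$ solve the linear equation \eqref{mild} with datum $\g_0$, so they agree by Gronwall's inequality. Hence $\g=\ka\ka^*$ and $|\ka|^2=\rho_\g$, and $f$ solves \eqref{ODE}.
\end{proof}

\subsection{Main propositions}
Write $N=\lam_1T_v+\lam_2F$, where
\[
T_v(w):=(v*|w|^2)w,\qquad F(w):=|w|^{2\beta}w .
\]
Since $|L_tw|^2=\ell^{-d}|w(\cdot/\ell)|^2$, formulas \eqref{scal} and \eqref{lens} give the identity on which the proof rests:
\begin{equation}\label{key}
N_t(f)=R_t^{-1}\Big(\lam_1\ell^{-d/r}\,T_{v_\ell}(R_tf)+\lam_2\ell^{-d\beta}\,F(R_tf)\Big).
\end{equation}
The time decay is now explicit, and what remains is an estimate in which time does not appear. Put $\sigma:=\min(1,2\beta-1)>0$ and $\theta:=\sigma/8$.

\begin{prop}[Nonlinear estimates]\label{prop:nonlin}
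Let $G$ be $T_v$ or $F$, and let $M>0$. There is a constant $C$, depending only on $M,d,\beta,r$ and $\|v\|_{r,w}$, such that
\begin{align}
\|G(w)-G(z)\|_2&\le C\|w-z\|_2&&\text{if }\|w\|_{L^2\cap L^\infty},\|z\|_{L^2\cap L^\infty}\le M,\label{lip}\\
\|G(w)-G(z)\|_\Sigma&\le C\big(\|w-z\|_\Sigma+\|w-z\|_2^\theta\big)&&\text{if }\|w\|_\Sigma,\|z\|_\Sigma\le M.\label{hol}
\end{align}
\end{prop}

This is proved in Section \ref{sec:nonlin}. In Section \ref{sec:gwp} we combine it with \eqref{key} to obtain the following.

\begin{thm}\label{thm:f}
For $B>0$ there is $\lam_0=\lam_0(B,d,\beta,r,\|v\|_{r,w})>0$ with the following property. If $\lam\le\lam_0$ and $\|\ka_0\|_\Sigma^2\le B$, then \eqref{ODE} has a solution $f\in C^1(\R;\Sigma)$ with $f(0)=\ka_0$ and
\begin{equation}\label{fbd}
\|f(t)\|_\Sigma\ls1,\qquad\|\p_tf(t)\|_\Sigma\ls\jb{t}^{-\nu}.
\end{equation}
It depends continuously in $\Sigma$ on $\ka_0\in\Sigma$, uniformly in $t$.
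\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and decay.} Apply Theorem \ref{thm:f} with $\ka_0=\sqrt{\g_0}$. Set $\ka=e^{it\Delta}f=L_tR_tf$ and $\g=\ka\ka^*\in C(\R;X)$. By \eqref{Rbd}, \eqref{fbd} and the Sobolev embedding $\Sigma\subset L^2\cap L^\infty$,
\[
\|\rho_{\g(t)}\|_p=\|\ka(t)\|_{2p}^2=\ell^{-d(1-1/p)}\|R_tf(t)\|_{2p}^2\ls\jb{t}^{-d(1-1/p)} .
\]
So $\g$ is a solution, by Proposition \ref{prop:equiv}.

\emph{Scattering.} By \eqref{XS} and \eqref{fbd}, $\Gamma=ff^*$ satisfies $\|\p_t\Gamma\|_X\ls\jb{t}^{-\nu}$. Integrating in $t$ gives (ii).

\emph{Uniqueness.} Two solutions with the same datum give, by Proposition \ref{prop:equiv}, two solutions $f,\tilde f$ of \eqref{ODE} with the same datum. Moreover, $e^{it\Delta}f$ and $e^{it\Delta}\tilde f$ are locally bounded in $L^2\cap L^\infty$. By \eqref{lip}, $\|\p_t(f-\tilde f)\|_2\ls\|f-\tilde f\|_2$ on compact intervals, so $f=\tilde f$.

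\emph{Continuous dependence.} Let $\g_n\to\g_0$ in $X$, with $\g_n\ge0$. Then $\sqrt{\g_n}\to\sqrt{\g_0}$ in operator norm, and $\|\sqrt{\g_n}\|_\Sigma\to\|\sqrt{\g_0}\|_\Sigma$ by \eqref{XS}. Hence the convergence holds weakly in the Hilbert space $\Sigma$, and therefore strongly. Theorem \ref{thm:f} and \eqref{XS} complete the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:nonlin}}\label{sec:nonlin}

Since $d\le3$, Sobolev's inequalities give $\|w\|_\infty\ls\|w\|_{H^b}$ and
\begin{equation}\label{sob}
\|\nabla w\|_4\ls\|w\|_{H^2},\qquad \|w\|_\infty\ls\|w\|_{H^{7/4}}\le\|w\|_2^{1/8}\|w\|_{H^2}^{7/8}.
\end{equation}
They carry over from scalar to $\cH$-valued functions because $\|w\|_p^2\le\sum_j\|w_j\|_p^2$ for $p\ge2$, where the $w_j$ are the coordinates of $w$ in an orthonormal basis of $\cH$. It suffices to prove \eqref{hol} for smooth, compactly supported $w,z$. It then extends by density, with \eqref{lip} identifying the limit. Throughout, $u:=w-z$.

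\medskip\noindent\emph{The Hartree term.}
Let $T(w_1,w_2,w_3):=(v*\langle w_1,w_2\rangle_\cH)\,w_3$, so that
\[
T_v(w)-T_v(z)=T(u,w,w)+T(z,u,w)+T(z,z,u).
\]
If $1/p_1+1/p_2+1/p_3=1/2$, then \eqref{split} and the inequalities of H\"older and Young give
\[
\|T(w_1,w_2,w_3)\|_2\le\|v'\|_1\prod_{j=1}^3\|w_j\|_{p_j}+\|v''\|_\infty\prod_{j=1}^3\|w_j\|_2 .
\]
Giving the exponent $2$ to $u$ and $\infty$ to the other factors proves \eqref{lip}.

Next, apply the weight $\jb{x}^b$, or at most $b$ derivatives, to $T(w_1,w_2,w_3)$. If the weight or all the derivatives fall on one factor, give that factor the exponent $2$ and the others $\infty$. Otherwise $b=2$ and two factors carry one derivative each; give them the exponent $4$ and the third $\infty$. By Sobolev's inequalities, $\|T(w_1,w_2,w_3)\|_\Sigma\ls\prod_j\|w_j\|_\Sigma$. This proves \eqref{hol} for $T_v$.

\medskip\noindent\emph{The local term.}
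Regard $F(\xi)=|\xi|^{2\beta}\xi$ as a map of the real Hilbert space $\cH$. For $\xi\ne0$ and $k\le3$, differentiation gives $\|F^{(k)}(\xi)\|\ls|\xi|^{2\beta+1-k}$. As $2\beta>1$, $F$ is of class $C^2$. On bounded sets, $F$ and $F'$ are Lipschitz and
\[
\|F''(\xi)-F''(\eta)\|\ls|\xi-\eta|^\sigma .
\]
For the last bound, integrate $F'''$ along the segment if $|\xi-\eta|\le|\eta|/2$, and otherwise use $|\xi|,|\eta|\le3|\xi-\eta|$.

Since $w$ and $z$ are bounded, the chain rule gives, pointwise,
\begin{align*}
|F(w)-F(z)|&\ls|u|,\\
|\nabla(F(w)-F(z))|&\ls|\nabla u|+|u||\nabla z|,\\
|\nabla^2(F(w)-F(z))|&\ls|\nabla^2u|+|u||\nabla^2z|+|\nabla u|\big(|\nabla w|+|\nabla z|\big)+|u|^\sigma|\nabla z|^2 .
\end{align*}
The first line proves \eqref{lip} and controls the weighted part of the norm in \eqref{hol}. The third line is needed only if $b=2$. By H\"older's and Sobolev's inequalities, every term needed, except the very last, has $L^2$ norm $\ls\|u\|_{H^b}$. By \eqref{sob}, the last has $L^2$ norm at most $\|u\|_\infty^\sigma\|\nabla z\|_4^2\ls\|u\|_2^\theta$. This proves \eqref{hol} for $F$. \qed

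\section{Global existence and scattering for \eqref{ODE}}\label{sec:gwp}

\begin{proof}[Proof of Theorem \ref{thm:f}]
Let $M:=1+\sqrt B$. Insert Proposition \ref{prop:nonlin} into \eqref{key}, using \eqref{Rbd}, $\|v_\ell\|_{r,w}=\|v\|_{r,w}$ and $\ell\ge\jb{t}$. For $f,h\in\Sigma$ of norm at most $M$ we obtain, with $C$ independent of $t$ and $\lam$,
\begin{equation}\label{Nt}
\begin{aligned}
\|N_t(f)-N_t(h)\|_2&\le C\lam\jb{t}^{-\nu}\|f-h\|_2,\\
\|N_t(f)-N_t(h)\|_\Sigma&\le C\lam\jb{t}^{-\nu}\big(\|f-h\|_\Sigma+\|f-h\|_2^\theta\big).
\end{aligned}
\end{equation}
Taking $h=0$ gives $\|N_t(f)\|_\Sigma\le2CM\lam\jb{t}^{-\nu}$. Also, $N_t(f)\in\Sigma$ is jointly continuous in $(t,f)$, because $N$ is continuous on $\Sigma$ by \eqref{hol} and $e^{it\Delta}$ is strongly continuous.

Let $\mathcal B$ be the set of $f\in C(\R;\Sigma)$ with $\sup_t\|f(t)\|_\Sigma\le M$, and put
\[
D(f,h):=\sup_t\|f(t)-h(t)\|_\Sigma+\sup_t\|f(t)-h(t)\|_2^\theta .
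\]
Since $0<\theta<1$, this is a metric. It has the same Cauchy and convergent sequences as the supremum norm of $C(\R;\Sigma)$, so $(\mathcal B,D)$ is complete. Define
\[
(\Phi f)(t):=\ka_0-i\int_0^tN_s(f(s))\,ds,\qquad \varepsilon:=C\lam\int_\R\jb{t}^{-\nu}dt .
\]
For $f,h\in\mathcal B$, the bounds \eqref{Nt} give
\[
\sup_t\|(\Phi f)(t)\|_\Sigma\le\sqrt B+2M\varepsilon,\qquad D(\Phi f,\Phi h)\le(\varepsilon+\varepsilon^\theta)\,D(f,h).
\]
Choose $\lam_0$ so small that $2M\varepsilon\le1$ and $\varepsilon+\varepsilon^\theta\le\frac12$ for $\lam\le\lam_0$. Then $\Phi$ is a contraction of $\mathcal B$. Its fixed point lies in $C^1(\R;\Sigma)$, solves \eqref{ODE} and satisfies \eqref{fbd}. Finally, the fixed points $f,\tilde f$ for two data $\ka_0,\tilde\ka_0$ satisfy
\[
D(f,\tilde f)\le\|\ka_0-\tilde\ka_0\|_\Sigma+\|\ka_0-\tilde\ka_0\|_2^\theta+\tfrac12D(f,\tilde f),
\]
which gives the continuous dependence.
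\end{proof}

\end{document}
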